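\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\KL}{K_L\to\pi^0\nu\bar{\nu}}
\newcommand{\KP}{K^+\to\pi^+\nu\bar{\nu}}
\newcommand{\epe}{\varepsilon'/\varepsilon}
\newcommand{\head}[1]{\vskip 0.3truecm\noindent #1\par\noindent}
\begin{document}
\centerline{\large\bf $\KL$ with a fourth up-type quark}
\vskip 0.4truecm
\centerline{\large\bf and its relation to the sign of the $D^0-\bar{D}^0$ mass difference}
\vskip 1.2truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 0.5truecm

We ask how much a fourth quark $t'$ of charge $2/3$ can contribute to $\KL$ and to $D^0-\bar D^0$ mixing, now that $\KP$ is measured to 20\%. For a sequential generation we derive one-loop bounds that hold for all mixing angles and phases. The contribution to $x_D=\Delta m_D/\Gamma_D$ with the observed sign is below $2.7\times10^{-4}(1\,{\rm TeV}/m_{t'})^2$. For $m_{t'}\ge1.5$ TeV this is at most 3\% of the measured value, and $B(\KL)<1.7\times10^{-10}$. For a vector-like singlet $t'$, both effects can be large and they are tied together. We construct in closed form mixing matrices for which $t'$ supplies all of $\Delta m_D$, with the right sign and without CP violation, and leaves $\varepsilon_K$ unchanged. They give $B(\KL)$ up to $2.1\times10^{-10}$. Ten times the Standard Model rate is reached if part of the $t'$ contribution to $\Delta m_D$ is cancelled by long-distance effects. Below about 5 TeV the enhancement raises $\epe$, contrary to the usual $Z^0$-penguin correlation.
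\newpage

The NA62 Collaboration has now reported
$B(\KP)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{NA62}, in agreement with the Standard Model (SM). The neutral mode is still unobserved, with $B(\KL)<2.2\times10^{-9}$ \cite{KOTO} against an SM value near $3\times10^{-11}$. At the $2\sigma$ upper end of the NA62 result, the Grossman--Nir bound \cite{GN} is $5.8\times10^{-10}$. Which models can use this room is therefore a live question. A $Z'$ example was given recently in \cite{BBLS}.

After the first $\KP$ event, Hattori, Hasuike and Wakaizumi \cite{HHW} tested several mixing patterns for a sequential fourth generation. They found that $B(\KL)$ could reach $10^{-9}$ and that $\Delta m_D$ could be strongly enhanced. Later numerical studies supported large effects in both $\KL$ \cite{HNS,Buras10} and $D^0-\bar D^0$ mixing \cite{GHPP,BurasD}. The latest dedicated one that we know of \cite{HKX} reaches the Grossman--Nir bound at $m_{t'}=1$ TeV if the QCD penguin matrix element in $\epe$ is large. It also notes that the $b'$ box in $\Delta m_D$ is small at the points examined.

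The minimal sequential model is excluded by Higgs data \cite{Eberhardt}, but the same $4\times4$ mixing matrix appears when $t'$ is a vector-like singlet. Such a quark contributes to $\Delta m_D$ at tree level \cite{BPR,GHPP,BB}. A tenfold enhancement of $\KL$ was found for singlets of a few hundred GeV \cite{AS}, which are now excluded. For heavier singlets, the fit of \cite{Alok} found only small effects in $s\to d$ transitions, and the region studied in \cite{Botella} gives 0.2--0.8 times the SM rate.

In this work we treat both kinds of $t'$ analytically. We use the fact that the CP-even neutral $D$ meson is the heavier one. A left-handed interaction gives this ordering only if its $c\to u$ coupling is mainly imaginary, and unitarity passes that imaginary part on to the kaon system. For a sequential generation this leads to upper bounds over the whole parameter space. For a singlet it leads to an explicit family of solutions with large effects. We work at one loop with the usual QCD factors.

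Let the unitary $4\times4$ matrix have rows $i=u,c,t,t'$, with entries $V_{id},V_{is},V_{ib},w_i$. In the sequential model $w_i=V_{ib'}$. In the singlet model $w_i$ is the singlet component of the left-handed quark $i$, so that its isospin coupling to $Z^0$ is proportional to $\delta_{ij}-w_iw_j^*$. We choose $V_{ud},V_{us},V_{cs},V_{cb}$ positive and $V_{ub}=|V_{ub}|e^{-i\gamma}$, and define
\[
\lambda_i=V_{is}^*V_{id},\qquad f=w_u^*w_c,\qquad \sigma=\im(\lambda_t+\lambda_{t'}),\qquad J=|V_{ub}|V_{cb}\sin\gamma .
\]
Orthogonality of the first two rows reads
\begin{equation}
V_{ud}V_{cd}+V_{us}V_{cs}+|V_{ub}|V_{cb}e^{i\gamma}+f=0. \label{rows}
\end{equation}
Its imaginary part, together with $\sum_i\lambda_i=0$, gives a relation that also appears in \cite{Albergaria},
\begin{equation}
\sigma=-V_{cs}\im V_{cd}=\frac{V_{cs}}{V_{ud}}\,(J+\im f). \label{sig}
\end{equation}

To see how $\sigma$ is shared between $t$ and $t'$, put, for $q=d,s$,
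\[
\Lambda_q=V_{tb}^*V_{tq}+V_{t'b}^*V_{t'q}=-V_{ub}^*V_{uq}-V_{cb}V_{cq},\qquad r_q=V_{t'b}^*V_{t'q}/\Lambda_q,
\]
\[
n=1-|V_{ub}|^2-V_{cb}^2,\qquad \xi=|V_{t'b}|^2/n,\qquad \lambda_0=\Lambda_s^*\Lambda_d/n,\qquad \sigma_0=\im\lambda_0 .
\]
Thus $\lambda_0$ is fixed by tree-level data and equals $\lambda_t$ in the SM. The definitions imply $(1-\xi)\lambda_t=\lambda_0(1-r_s^*)(1-r_d)$ and $\xi\lambda_{t'}=\lambda_0r_s^*r_d$. Subtracting these and taking the imaginary part, we get
\begin{equation}
\im\lambda_{t'}=(1-\xi)\,\delta-\xi\sigma_0+\im[\lambda_0(r_d+r_s^*)],\qquad \delta\equiv\sigma-\sigma_0 . \label{share}
\end{equation}
The quantity $\delta$ is essentially $\im f$. Indeed,
\[
n\sigma_0=J(V_{ud}V_{cs}-V_{us}\re V_{cd})+(V_{cb}^2V_{cs}+V_{us}V_{cb}|V_{ub}|\cos\gamma)\im V_{cd}.
\]
Eliminating $V_{cd}$ with eq.(\ref{rows}) and using the normalization of the first row gives
\begin{equation}
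\delta=\frac{V_{cs}}{nV_{ud}}\left[\left(1+O(10^{-5})\right)\im f+J\left(|w_u|^2-\frac{V_{us}}{V_{cs}}\re f\right)\right]. \label{delta}
\end{equation}

Our central inputs are $V_{us}=0.225$, $V_{cb}=0.0418$, $|V_{ub}|=3.73\times10^{-3}$ and $\gamma=65.7^\circ$ \cite{PDG}. They give
\begin{equation}
\lambda_u=0.219,\qquad \lambda_0=(-3.22+1.42\,i)\times10^{-4},
\end{equation}
with a tree-level error of $0.09\times10^{-4}$ on $\sigma_0$. In deriving bounds we allow $|\lambda_0|\le3.9\times10^{-4}$, $\sigma_0\le1.65\times10^{-4}$, $J\le1.7\times10^{-4}$, $V_{cs}\ge0.95$, $|w_u|^2\le0.003$ and $|w_c|^2\le0.045$. These ranges cover the possible unitarity deficits discussed in \cite{Albergaria}. Equation (\ref{delta}) then implies
\begin{equation}
|\im f|\le1.03\,|\delta|+10^{-6}. \label{fdelta}
\end{equation}

We write $x_i=m_i^2/M_W^2$, $x=x_{t'}$ and $L=\ln x$, with $m_t=163$ GeV and $m_c=1.27$ GeV. The loop functions \cite{IL} are
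\begin{align}
X(x)&=\frac x8+\frac38\left[\frac{x}{x-1}+L-\frac{L}{(x-1)^2}\right],\nonumber\\
Y(x)&=X(x)-\frac34\left[\frac{x}{x-1}-\frac{xL}{(x-1)^2}\right],\nonumber\\
S(x)&=\frac x4-\frac{9x}{4(x-1)}-\frac{3x}{2(x-1)^2}+\frac{3x^3L}{2(x-1)^3}. \label{loops}
\end{align}
We also need the mixed box $S(x_i,x_j)$ and the functions $Z$ and $E$. For large $x$,
\[
Z\simeq\frac x8+\frac L3-\frac{109}{144}+\frac{90L-61}{72x},\qquad E\simeq\frac1{12}+\frac{7}{6x}.
\]
At $x_t$ one has $(X,Y,Z,E)=(1.485,0.944,0.649,0.275)$. In the rare decays we use the corrected top values $X_t=1.46$ and $Y_t=0.94$. The symbol $\Delta$ denotes the $t'$ value minus the top value.

For a singlet, the modified $Z^0$ coupling adds to the $X$, $Y$ and $Z$ amplitudes the common term (see \cite{Botella} and references therein)
\begin{equation}
-\sum_{i,j}V_{is}^*w_i\,N(x_i,x_j)\,w_j^*V_{jd},\qquad N(x_i,x_j)=\frac{x_ix_j}{8}\,\frac{\ln x_i-\ln x_j}{x_i-x_j}. \label{N}
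\end{equation}

The observables enter as follows.

\head{(i) $\KP$ and $\KL$}
Both are given by one amplitude,
\begin{equation}
A=A_c+\lambda_tX_t+\lambda_{t'}X(x),\qquad A_c=-2.27\times10^{-4},
\end{equation}
to which eq.(\ref{N}) is added for a singlet. The imaginary part of the charm term $A_c$ is about $10^{-3}\sigma$ and is dropped. With the normalizations of \cite{MS},
\begin{equation}
B(\KP)=1.551\times10^{-4}|A|^2,\qquad B(\KL)=6.709\times10^{-4}(\im A)^2. \label{rates}
\end{equation}
Our SM values are $A=(-6.97+2.07i)\times10^{-4}$, $8.2\times10^{-11}$ and $2.9\times10^{-11}$. The $2\sigma$ limit $B(\KP)\le13.4\times10^{-11}$ means $|A|\le9.3\times10^{-4}$. We assume no lepton mixing.

\head{(ii) Direct CP violation, $\epe$}
The measured value is $(16.6\pm2.3)\times10^{-4}$. The analytic formula of \cite{BGJJ}, summed over $t$ and $t'$, is
\begin{equation}
\epe=F_t\,\sigma+\Delta F\,\im\lambda_{t'}, \label{eps}
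\end{equation}
\begin{equation}
\Delta F=0.71\,\Delta X+0.62\,\Delta Y-10.4\,\Delta Z-1.7\,\Delta E . \label{dF}
\end{equation}
The coefficients are evaluated for the lattice values $B_6^{(1/2)}=1.36$ and $B_8^{(3/2)}=0.79$ \cite{ABB}, and we assign a 10\% error to $\Delta F$. The SM result $(17.4\pm6.1)\times10^{-4}$ for $\im\lambda_t=1.45\times10^{-4}$ \cite{ABB} corresponds to $F_t=12.0\pm4.1$. Note that the QCD penguin, contained in $F_t$, multiplies $\sigma$ and not $\sigma_0$.

\head{(iii) $D^0-\bar D^0$ mixing, $x_D$}
The new contribution is \cite{GHPP,BB}
\[
{\cal H}=\frac{G_F}{\sqrt2}\,h\,f^{*2}(\bar u_L\gamma_\mu c_L)^2+{\rm h.c.},
\]
where
\begin{equation}
h=\hat\eta\,c\,S(x_{b'})\quad({\rm sequential}),\qquad h=1+\hat\eta\,c\,\frac x4\quad({\rm singlet}).
\end{equation}
Here $c=\sqrt2G_FM_W^2/4\pi^2=2.70\times10^{-3}$, and $\hat\eta\le1$ is the QCD running from the heavy mass to $M_Z$. For the singlet we take $\hat\eta=0.9$, so that $h=1+x/1646$. Boxes containing a light quark are negligible.

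The matrix element of this operator has the same sign as in the $K$ and $B$ systems. In our phase convention the Cabibbo-suppressed $D$ decay amplitudes are real to about $10^{-3}$. A positive $f^2$ therefore makes the CP-odd state heavier, just as the charm box does for $K_L$. We define $x_D>0$ to mean that the CP-even state is heavier. The CP-conserving part of the short-distance (SD) contribution is then
\begin{equation}
x_D^{\rm SD}=\kappa_Dh\left[(\im f)^2-(\re f)^2\right],\qquad \kappa_D=\frac{\eta\,G_F\langle O_1\rangle}{\sqrt2\,m_D\Gamma_D}=1.82\times10^5 . \label{xD}
\end{equation}
We used $\langle O_1\rangle=0.0805$ GeV$^4$ at 3 GeV \cite{Bazavov} and $\eta=0.82$ for the running from $M_Z$, and $\kappa_D$ is known to about 10\%. Experiment gives $x_D=+(0.407\pm0.044)\%$, with a mixing phase within about $2^\circ$ of zero \cite{HFLAV}. The SM long-distance contribution cannot be computed reliably.

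\head{(iv) $\varepsilon_K$ and $\Delta m_K$}
We eliminate $\lambda_c$ by unitarity, as in \cite{BGS}. The $t$ and $c$ terms with $\lambda_t=\lambda_0$ then reproduce the measured $\varepsilon_K$ within the theoretical error. The $t'$ adds $\eta_{tt}{\cal B}$ to the sum of boxes, where
\begin{equation}
{\cal B}=\lambda_{t'}^2S(x)+2\lambda_{t'}\left\{\lambda_tS(x_t,x)+\frac{\eta_{ut}}{\eta_{tt}}\lambda_u\left[S(x_c)-S(x_c,x)\right]\right\}. \label{box}
\end{equation}
We use the top-quark factors $\eta_{tt}=0.55$ and $\eta_{ut}=0.402$ for $t'$ as well. In this normalization the measured $\Delta m_K$ corresponds to $\eta_{tt}\re{\cal B}=2.6\times10^{-5}$.

\head{(v) $B_{d,s}\to\mu\bar\mu$ and $B_{d,s}-\bar B_{d,s}$ mixing}
In the sequential model the $B_q\to\mu\bar\mu$ amplitude is the SM one multiplied by
\begin{equation}
R_q=1+r_q\,\Delta Y/Y_t . \label{Rq}
\end{equation}
The data are $B(B_s\to\mu\bar\mu)=(3.34\pm0.27)\times10^{-9}$ \cite{PDG} and $B(B_d\to\mu\bar\mu)<1.9\times10^{-10}$ \cite{CMS}. The SM values are $(3.66\pm0.14)\times10^{-9}$ and $(1.03\pm0.05)\times10^{-10}$ \cite{BBS}. Allowing $2\sigma$ and the 12\% effect of the $B_s$ width difference, we impose
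\begin{equation}
|R_s|\le1.2,\qquad |R_d|\le1.5,
\end{equation}
with arbitrary phases. For small $r_q$ the mixing amplitudes change by the fraction $2r_q[S(x_t,x)/S(x_t)-1]$, where $S(x_t)=2.31$.

\head{(vi) $K_L\to\mu\bar\mu$}
The SD rate is proportional to the square of the real part of the amplitude built with $Y$. It must stay below $2.5\times10^{-9}$ \cite{IU}, while the SM gives $0.8\times10^{-9}$.

\head{(vii) Masses and electroweak data}
Pair-production searches exclude quarks decaying only to $W$ and a light quark below 1.53 TeV, and singlets coupled to light quarks below 1.15 TeV \cite{ATLAS}. For the sequential model we adopt the electroweak limit $\xi\le1/x$ \cite{Chanowitz,Buras10}. We consider $0.4\le m_{t'}\le2.2$ TeV there, from the mass used in \cite{HHW} to the one at which the Yukawa coupling equals $4\pi$. In the upper part of this range the one-loop formulas are formal, as they are in \cite{HKX}.
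\vskip 0.4truecm

We now find the largest CP-violating mixing of a sequential generation. From (i), $\im A=X_t(\sigma_0+\delta)+\Delta X\im\lambda_{t'}$. We insert eq.(\ref{share}) and eliminate $r_q$ by eq.(\ref{Rq}). With $\nu=Y_t\Delta X/\Delta Y$ the result is the sum rule
\begin{equation}
[X(x)-\xi\Delta X]\,\delta=\im A-\nu\im[\lambda_0(R_d+R_s^*)]+(2\nu-X_t+\xi\Delta X)\,\sigma_0 . \label{sum}
\end{equation}
The coefficient on the left grows like $x/8$, while every term on the right is bounded by data independently of the mass.

For $m_{t'}\ge400$ GeV, eq.(\ref{loops}) gives
\[
\tfrac38(1+L)\le X-\tfrac x8\le\tfrac38(1.05+L),\qquad 0.67\le X-Y\le0.75,\qquad S\le\tfrac14(x+6L).
\]
It follows that $\Delta Y\ge2.98$ and $0\le\Delta X-\Delta Y\le0.23$, so $0.94\le\nu\le1.02$. Also $\xi\Delta X\le\Delta X/x\le0.14$. The coefficient of $\delta$ is therefore at least $(x+3L)/8$, and that of $\sigma_0$ lies between 0.42 and 0.72. The two terms after $\im A$ are together at most $(1.02\times2.7\times3.9+0.72\times1.65)\times10^{-4}=11.93\times10^{-4}$ in magnitude. Hence
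\begin{equation}
|\delta|\le\frac{8\,(|\im A|+11.93\times10^{-4})}{x+3L}\le\frac{1.70\times10^{-2}}{x+3L}. \label{dmax}
\end{equation}
Since $x+3L<770$ in our mass range, eq.(\ref{fdelta}) turns this into
\begin{equation}
|\im(V_{ub'}^*V_{cb'})|\le\frac{1.83\times10^{-2}}{x+3L}. \label{fmax}
\end{equation}

The real part of $f$ can only lower $x_D^{\rm SD}$. For $m_{b'}\le m_{t'}$ we have $h\le c(x+6L)/4$, and $x(x+6L)\le(x+3L)^2$. Equations (\ref{xD}) and (\ref{fmax}) then give our first result,
\begin{equation}
x_D^{\rm SD}\le\frac{\kappa_D\,c\,(1.83\times10^{-2})^2}{4x}<2.7\times10^{-4}\left(\frac{1\ {\rm TeV}}{m_{t'}}\right)^2 . \label{res1}
\end{equation}
For $m_{b'}>m_{t'}$ the bound is multiplied by $m_{b'}^2/m_{t'}^2$. It amounts to 7\% of the measured $x_D$ at 1 TeV and 3\% at 1.5 TeV. It uses neither $\varepsilon_K$ nor $\epe$, and holds for every choice of angles and phases. A large $b'$ box is still possible, as found in \cite{GHPP,BurasD}, but it cannot have the sign of the observed mass difference.

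That $\epe$ limits $\KL$ in $Z^0$-penguin models is known from \cite{BS,Buras10}. With four generations this limit depends on $\sigma$, which could differ greatly from $\sigma_0$ and is now controlled by eq.(\ref{dmax}). Define $\rho=-\Delta F/\Delta X$. Equation (\ref{dF}) gives $\rho=8.9$ at 1.5 TeV and $9.0$ at 2.2 TeV, so we take $\rho=9.0\pm0.9$ for this range. Eliminating $\im\lambda_{t'}$ between $\im A$ and eq.(\ref{eps}), we obtain
\begin{equation}
\im A=\left(X_t+\frac{F_t}{\rho}\right)(\sigma_0+\delta)-\frac{\epe}{\rho}. \label{lin}
\end{equation}

For $m_{t'}\ge1.5$ TeV we have $x+3L\ge365.8$, so $|\delta|\le0.465\times10^{-4}$. We put $\delta$ at either extreme and combine the errors of $F_t$, $\epe$, $\sigma_0$ and $\rho$ in quadrature. Equation (\ref{lin}) then gives $10^4\im A=0.82\pm0.57$ and $3.42\pm0.93$, so $|\im A|\le5.3\times10^{-4}$ at $2\sigma$. Putting this back into eq.(\ref{dmax}) gives $|\delta|\le0.38\times10^{-4}$, and the upper value becomes $3.18\pm0.90$. Thus $|\im A|\le5.0\times10^{-4}$, and our second result is
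\begin{equation}
B(\KL)<1.7\times10^{-10}\qquad(1.5\le m_{t'}\le2.2\ {\rm TeV},\ 2\sigma). \label{res2}
\end{equation}
This is six times below the maximum of \cite{HHW} and more than three times below the present Grossman--Nir bound. It relies on the lattice value of $F_t$.

We turn to the singlet, and consider the case in which the top quark has no singlet component, $w_t=0$. Let $K$ be the SM mixing matrix with our inputs, and let $\omega=|w_u|^2+|w_c|^2$. We multiply ${\rm diag}(K,1)$ from the left by the rotation through the angle $\arcsin\sqrt\omega$ in the plane spanned by $(w_u,w_c,0,0)$ and $(0,0,0,1)$. The result is exactly unitary. Its top row is that of $K$, its first two rows differ from those of $K$ by $O(\omega)$, and
\[
V_{t'q}=-(w_u^*K_{uq}+w_c^*K_{cq}).
\]
Up to corrections of relative order $V_{cb}^2$, the upper $2\times2$ block of $K$ is the Cabibbo rotation. Therefore
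\begin{equation}
\lambda_{t'}=\lambda_u\left(|w_u|^2-|w_c|^2\right)+\cos2\theta_C\re f+i\im f,\qquad \lambda_t=\lambda_0 . \label{lam}
\end{equation}
The equality $\im\lambda_{t'}=\im f$ is an instance of the $K$--$D$ complementarity of \cite{BGNP}.

In eq.(\ref{N}), $N$ vanishes for the $u$ quark and is below $10^{-3}$ for the $c$ quark. Only the $t't'$ term remains, with $N(x,x)=x/8$ and $|w_{t'}|^2=1-\omega$. Its effect is to subtract $(1-\omega)x/8$ from each of $X$, $Y$ and $Z$. In particular $X$ is replaced by
\begin{equation}
\hat X=X(x)-\frac{(1-\omega)x}{8}\simeq\frac38(1+L)+\frac{\omega x}{8}. \label{Xhat}
\end{equation}
The large factor responsible for eq.(\ref{res1}) is gone, and $h$ now has a tree-level term.

Suppose that $t'$ gives a positive and CP-conserving contribution to $x_D$. By (iii), $f^2$ must be real and negative, so $f$ is purely imaginary. Writing $\lambda_{t'}=\ell_R+i\ell_I$, we have $f=i\ell_I$ and
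\begin{equation}
\ell_I=\pm\sqrt{x_D^{\rm SD}/(\kappa_Dh)} . \label{lI}
\end{equation}

The remaining parameter $|w_u|^2-|w_c|^2$ is fixed by $\varepsilon_K$. Let $\mu$ be the real part of the braces in eq.(\ref{box}). Then
\[
\tfrac12\im{\cal B}=\ell_R\left[\ell_IS(x)+\sigma_0S(x_t,x)\right]+\ell_I\mu
\]
is linear in $\ell_R$, and it vanishes for
\begin{equation}
\ell_R=\frac{-\ell_I\,\mu}{\ell_IS(x)+\sigma_0S(x_t,x)} . \label{lR}
\end{equation}
This is the nearly imaginary branch allowed by $\varepsilon_K$, which is familiar from other left-handed models \cite{Blanke,HKX}. The mixing is now determined:
\begin{equation}
\omega=\sqrt{(\ell_R/\lambda_u)^2+4\ell_I^2},\qquad |w_u|^2,\ |w_c|^2=\tfrac12\left(\omega\pm\ell_R/\lambda_u\right). \label{omega}
\end{equation}
The observables follow from eqs.(\ref{rates}) and (\ref{eps}), with
\begin{equation}
A=A_{\rm SM}+\hat X(\ell_R+i\ell_I),\qquad \epe=F_t\sigma_0+(F_t+\Delta F)\,\ell_I . \label{pred}
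\end{equation}
Given the sign of $\ell_I$, they depend only on $m_{t'}$ and $x_D^{\rm SD}$. Table 1 evaluates them for $\ell_I>0$ when $t'$ supplies the whole measured $x_D$.

\begin{table}[t]
\caption{The singlet solution, eqs.(\ref{Xhat})--(\ref{pred}), for $x_D^{\rm SD}=0.407\%$ and $\ell_I>0$. The error on $\epe$ comes mainly from $F_t$.}
\begin{center}
\begin{tabular}{lccccc}\hline\hline
$m_{t'}$ (TeV) & 1.5 & 2 & 3 & 5 & 10\\ \hline
$h$ & 1.212 & 1.376 & 1.846 & 3.351 & 10.40\\
$S(x)$ & 93.7 & 162.3 & 357.0 & 977.7 & 3882\\
$S(x_t,x)$ & 6.81 & 7.41 & 8.25 & 9.30 & 10.73\\
$-10^4\mu$ & 25.7 & 27.7 & 30.5 & 34.0 & 38.7\\
$10^4\ell_I$ & 1.359 & 1.275 & 1.101 & 0.817 & 0.464\\
$10^4\ell_R$ & 0.255 & 0.163 & 0.083 & 0.034 & 0.010\\
$10^4\omega$ & 2.96 & 2.66 & 2.23 & 1.64 & 0.93\\
$\hat X$ & 2.58 & 2.81 & 3.13 & 3.55 & 4.17\\
$\Delta F$ & $-4.3$ & $-6.0$ & $-8.6$ & $-11.9$ & $-16.9$\\ \hline
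$10^{10}B(\KL)$ & 2.1 & 2.1 & 2.0 & 1.7 & 1.1\\
$10^{11}B(\KP)$ & 11.0 & 11.5 & 11.7 & 11.1 & 9.9\\
$10^4\epe$ & $27\pm11$ & $25\pm11$ & $21\pm10$ & $17\pm9$ & $15\pm8$\\
shift of $\Delta m_K$ & $-4\%$ & $-6\%$ & $-10\%$ & $-15\%$ & $-18\%$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The best mass can be found directly. Apart from the $\omega$ term, which adds less than $10^{-5}$ to $\im A$, the product $\hat X\ell_I$ is proportional to $(1+L)/\sqrt{1+x/1646}$. Its derivative has the sign of $3292-x(L-1)$. There is therefore a single maximum, at $x\simeq610$ or $m_{t'}\simeq2.0$ TeV. There $w_u=0.0130$, $w_c=0.0098\,i$, and
\[
(|V_{t'd}|,|V_{t's}|,|V_{t'b}|)=(0.0129,\ 0.0100,\ 4.5\times10^{-4}).
\]
The amplitude is $A=(-6.51+5.65i)\times10^{-4}$, and our third result is
\begin{equation}
B(\KL)=(2.1\pm0.4)\times10^{-10}. \label{res3}
\end{equation}
The error covers $x_D$, $\kappa_D$, $\sigma_0$ and an assumed 10\% for higher orders in $\hat X$.

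All the constraints hold throughout Table 1. The $\KP$ rate is within $1.1\sigma$ of the NA62 value, and $\epe$ is within $1\sigma$ of the data. The shift of $\Delta m_K$ is smaller than its long-distance uncertainty. Since $|r_q|<10^{-3}$, the $B$ mixing amplitudes move by less than 0.5\%, and the effects on $B_q\to\mu\bar\mu$ and $b\to s\gamma$ are negligible. The positive $\ell_R$ reduces the SD amplitude of $K_L\to\mu\bar\mu$ by at most 13\%. The $Z^0$ couplings and the row normalizations change by no more than $\omega\le3\times10^{-4}$. The rate of $D^0\to\mu\bar\mu$ is of order $10^{-11}$ \cite{GHPP2}, far below its limit. The Yukawa coupling $\sqrt{2\omega}\,m_{t'}/(246\ {\rm GeV})$ is 0.19 at 2 TeV and 0.55 at 10 TeV.

The solution does not depend on the precise QCD factors in eq.(\ref{box}), or on the long-distance part of $\varepsilon_K$. Changing them leaves an equation linear in $\ell_R$, and a 20\% change of $\ell_R$ moves $B(\KP)$ by about 2\%. The solution is tuned, however. At 2 TeV the phase of $f$ must be set to about $1^\circ$ and that of $\lambda_{t'}$ to about $0.3^\circ$.

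Charm mixing does not fix the sign in eq.(\ref{lI}). At 2 TeV the negative sign gives $B(\KL)=1.5\times10^{-11}$ and $\epe=(9.4\pm1.5)\times10^{-4}$, which is $2.6\sigma$ below the data. The enhancement is thus preferred at this mass, although both signs are allowed at higher masses.

A larger rate is possible if the long-distance part of $x_D$ is negative. For $m_{t'}=2$ TeV and $\ell_I=1.60\times10^{-4}$ we find $\ell_R=0.164\times10^{-4}$ and $A=(-6.51+6.57i)\times10^{-4}$. This gives
\begin{equation}
B(\KL)=2.9\times10^{-10},\qquad B(\KP)=13.3\times10^{-11}, \label{res4}
\end{equation}
with $x_D^{\rm SD}=0.64\%$ and $\epe=(27\pm12)\times10^{-4}$. The neutral rate is ten times the SM one, and the charged rate is just inside its $2\sigma$ limit. We have not maximized over $w_t\ne0$. The absolute maximum in the singlet model is therefore determined only within a factor of two, between eq.(\ref{res4}) and the Grossman--Nir bound. Table 2 collects the results.

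\begin{table}[t]
\caption{Earlier and present results. The entry for $x_D$ from \cite{HHW} is a magnitude, converted from the quoted $\Delta m_D$.}
\begin{center}
\begin{tabular}{lcc}\hline\hline
 & $B(\KL)$ & $x_D$ or $x_D^{\rm SD}$\\ \hline
Experiment & $<2.2\times10^{-9}$ & $+(0.407\pm0.044)\%$\\
SM & $2.9\times10^{-11}$ & long distance\\
Sequential, 0.4 TeV \cite{HHW} & up to $1\times10^{-9}$ & $(0.04-0.13)\%$\\
Sequential, 1 TeV \cite{HKX} & up to $1.4\times10^{-9}$ & small where examined\\
Sequential, $\ge1.5$ TeV, all mixings & $<1.7\times10^{-10}$ & $<+0.012\%$\\
Singlet, 2 TeV, eq.(\ref{res3}) & $2.1\times10^{-10}$ & $+0.407\%$\\
Singlet, 2 TeV, eq.(\ref{res4}) & $2.9\times10^{-10}$ & $+0.64\%$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The reason that $\epe$ tolerates the singlet is seen in eq.(\ref{pred}). The $t'$ changes the QCD penguin through $\sigma$, while its electroweak penguin grows only logarithmically. The two contributions cancel when $F_t+\Delta F=0$, much as they would in the SM for a heavier top quark \cite{FR}. Table 1 puts this point at $m_{t'}\simeq5$ TeV, or between about 3 and 9 TeV when the error of $F_t$ is included. Below it, $\epe$ rises with $\im A$, with slope $(F_t+\Delta F)/\hat X\simeq+2$ at 2 TeV. For a sequential generation the slope at fixed $\sigma$ is $-\rho\simeq-9$. A more precise lattice value of $F_t$ would therefore test the singlet solution.

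The effect on the unitarity triangles is also unlike that in \cite{HHW}. For the singlet solution the fourth side $V_{t'b}^*V_{t'd}$ of the $b$--$d$ triangle is below $10^{-3}$ of $V_{tb}^*V_{td}$. This triangle stays closed, and the CP asymmetry in $B_d\to J/\psi K_S$ keeps its SM value. It is the $u$--$c$ triangle of eq.(\ref{rows}) that opens into a quadrangle. At 2 TeV its new side $|f|=1.3\times10^{-4}$ is nearly as long as $|V_{ub}|V_{cb}=1.6\times10^{-4}$, and $\sigma$ grows from $1.42\times10^{-4}$ to $2.70\times10^{-4}$. Such an increase has been discussed in connection with direct CP violation in charm decays \cite{Albergaria}. We do not use those decays as a constraint, because their hadronic matrix elements are not known.

In summary, the sum rule (\ref{sum}) bounds the CP-violating mixing of a sequential generation without a parameter scan. At one loop and for $m_{t'}\ge1.5$ TeV, such a generation can supply at most 3\% of the observed $\Delta m_D$, and $B(\KL)$ is below $1.7\times10^{-10}$. A single vector-like $t'$ can supply all of $\Delta m_D$. If it does so without mixing with the top quark, the observed sign of $\Delta m_D$ forces a new CP-violating $s\to d$ amplitude of known size. On the branch preferred by $\epe$ at 2 TeV this gives $B(\KL)=2.1\times10^{-10}$, seven times the SM rate, with $\KP$ about $1\sigma$ above the NA62 measurement.

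\begin{thebibliography}{99}
\bibitem{NA62} NA62 Collaboration, arXiv:2607.16413.
\bibitem{KOTO} KOTO Collaboration, Phys. Rev. Lett. {\bf 134}, 081802 (2025).
\bibitem{GN} Y. Grossman and Y. Nir, Phys. Lett. B {\bf 398}, 163 (1997).
\bibitem{BBLS} M. Blanke, A.J. Buras, C. Lazzeroni and J.C. Swallow, arXiv:2607.19055.
\bibitem{HHW} T. Hattori, T. Hasuike and S. Wakaizumi, {\it $K^+\to\pi^+\nu\bar\nu$ with four generations and its effects on unitarity triangle}, arXiv preprint (April 1998).
\bibitem{HNS} W.-S. Hou, M. Nagashima and A. Soddu, Phys. Rev. D {\bf 72}, 115007 (2005).
\bibitem{Buras10} A.J. Buras, B. Duling, T. Feldmann, T. Heidsieck, C. Promberger and S. Recksiegel, arXiv:1002.2126.
\bibitem{GHPP} E. Golowich, J. Hewett, S. Pakvasa and A.A. Petrov, arXiv:0705.3650.
\bibitem{BurasD} A.J. Buras et al., arXiv:1004.4565.
\bibitem{HKX} W.-S. Hou, M. Kohda and F. Xu, arXiv:1411.1988.
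\bibitem{Eberhardt} O. Eberhardt et al., Phys. Rev. Lett. {\bf 109}, 241802 (2012).
\bibitem{BPR} G.C. Branco, P.A. Parada and M.N. Rebelo, hep-ph/9501347.
\bibitem{BB} B. Belfatto and Z. Berezhiani, arXiv:2103.05549.
\bibitem{AS} J.A. Aguilar-Saavedra, Phys. Rev. D {\bf 67}, 035003 (2003).
\bibitem{Alok} A.K. Alok et al., arXiv:1504.00517.
\bibitem{Botella} F.J. Botella, G.C. Branco, M.N. Rebelo, J.I. Silva-Marcos and J.F. Bastos, arXiv:2111.15401.
\bibitem{Albergaria} F. Albergaria, F.J. Botella, G.C. Branco, J.F. Bastos and J.I. Silva-Marcos, arXiv:2603.20047.
\bibitem{PDG} Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{IL} T. Inami and C.S. Lim, Prog. Theor. Phys. {\bf 65}, 297 (1981).
\bibitem{MS} F. Mescia and C. Smith, Phys. Rev. D {\bf 76}, 034017 (2007).
\bibitem{BGJJ} A.J. Buras, M. Gorbahn, S. J\"ager and M. Jamin, arXiv:1507.06345, Appendix B.
\bibitem{ABB} J. Aebischer, C. Bobeth and A.J. Buras, arXiv:2005.05978, based on the matrix elements of the RBC-UKQCD Collaboration.
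\bibitem{Bazavov} A. Bazavov et al., Phys. Rev. D {\bf 97}, 034513 (2018).
\bibitem{HFLAV} Heavy Flavor Averaging Group, arXiv:2411.18639.
\bibitem{BGS} J. Brod, M. Gorbahn and E. Stamou, Phys. Rev. Lett. {\bf 125}, 171803 (2020).
\bibitem{CMS} CMS Collaboration, Phys. Lett. B {\bf 842}, 137955 (2023).
\bibitem{BBS} M. Beneke, C. Bobeth and R. Szafron, JHEP {\bf 10}, 232 (2019).
\bibitem{IU} G. Isidori and R. Unterdorfer, JHEP {\bf 01}, 009 (2004).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2405.19862.
\bibitem{Chanowitz} M.S. Chanowitz, arXiv:0904.3570.
\bibitem{BS} A.J. Buras and L. Silvestrini, hep-ph/9811471.
\bibitem{BGNP} K. Blum, Y. Grossman, Y. Nir and G. Perez, Phys. Rev. Lett. {\bf 102}, 211802 (2009).
\bibitem{Blanke} M. Blanke, arXiv:0904.2528.
\bibitem{GHPP2} E. Golowich, J. Hewett, S. Pakvasa and A.A. Petrov, arXiv:0903.2830.
\bibitem{FR} J.M. Flynn and L. Randall, Phys. Lett. B {\bf 224}, 221 (1989); G. Buchalla, A.J. Buras and M.K. Harlander, Nucl. Phys. B {\bf 337}, 313 (1990).
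\end{thebibliography}
\end{document}
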